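# Uninsurable Risk and Global Determinacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The literature on incomplete-markets economies gives conditions for a unique steady state, but leaves open whether the equilibrium path from a given wealth distribution is unique and whether it converges. In economies with logarithmic utility, borrowing constraints, and uninsurable shocks to spending needs and patience, I answer both questions in the affirmative. When nominal debt is backed by primary surpluses proportional to output, exactly one equilibrium exists from every initial distribution, under any interest-rate rule and with aggregate shocks and sunspots allowed. Income shares may be risky and may fall by any amount, provided that they rise no faster than an explicit bound. In Lucas's pure currency economy, equilibrium is unique without any fiscal backing. In both economies, with equal income shares and stationary shocks, the equilibrium converges to the unique steady state. Uniqueness extends to arbitrary concave utility and arbitrary additive income risk in a sticky-price economy with a pegged real rate. The proofs rest on a comparison principle for entire paths. Proportional income risk with rapid upward mobility remains open.

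## 1 Introduction

Much of modern macroeconomics rests on economies in which households face uninsurable shocks and save in a single asset subject to a borrowing constraint (Lucas, 1980; Bewley, 1986; Huggett, 1993; Aiyagari, 1994). Their steady states are well understood. With no borrowing and an intertemporal elasticity of substitution of at least one, the steady state is unique (Light, 2020; Achdou et al., 2022). The same is true when the asset is nominal government debt backed by positive primary surpluses (Kaplan, Nikolakoudis and Violante, 2023; Höfer, 2025).

A unique steady state, however, does not determine the path that the economy follows from a given distribution of wealth. Uniqueness of that path is among the open problems collected by Achdou et al. (2014), and its convergence is open as well. The available answers are local or conditional. Ambrose (2021) proves uniqueness for a relaxed system over short horizons, and Auclert, Rognlie and Straub (2023) give a determinacy criterion for linearized models. Most recently, Ndiaye (2026) proves uniqueness of finite-horizon transitions conditional on a gross-substitutes property. With uninsured risk, he establishes that property at the date at which two candidate equilibria separate and checks it numerically elsewhere. Pröhl (2018) approaches recursive equilibria through monotone operators. On convergence, Green and Zhou (2002) treat a matching economy without discounting, in which equilibrium is indeterminate, and Höfer (2026) treats potential mean field games on a torus.

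I prove global uniqueness and global convergence, from assumptions on primitives alone, in two economies with logarithmic utility. Households face shocks to their spending needs, as in Lucas (1980), and to their discount factors, as in Krusell and Smith (1998). In the first economy, they hold nominal debt under fiscal dominance and may also bear income risk. The second is Lucas's pure currency economy. The horizon is infinite, the initial distribution is arbitrary, and no bound on prices or interest rates is imposed. I know of no earlier proof of either property, among all sequential equilibria, for these economies. A further result covers a heterogeneous-agent New Keynesian economy with general preferences.

The focus on global determinacy under fiscal dominance follows Piergallini (2026). In a representative-agent model, he keeps the government debt valuation equation in its exact nonlinear form and discards paths only when they violate optimality or feasibility. He then obtains global uniqueness from the monotonicity of the value of surpluses. His unknown is a single number, initial inflation, because a phase plane reduces the candidates to one curve. With a wealth distribution no such reduction is available. I also use monotonicity, but apply it to market clearing at all dates at once. Spending at a given date need not rise with income at other dates, but *cumulative* spending rises with *cumulative* income, history by history. This makes a gross-substitutes property unnecessary.

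Several of the tools are classical. The monotonicity is a lattice argument in the manner of Topkis (1978), applied to the cumulative form of the borrowing constraint (El Karoui and Jeanblanc-Picqué, 1998). Dianetti et al. (2021) use lattices to obtain extremal equilibria of mean field games. The additivity property used below is related to the concavity of the consumption function (Carroll and Kimball, 1996). The proof for the currency economy adapts the uniqueness argument for concave operators of Krasnosel'skii (1964), which Coleman (1991) used in a growth model.

The scope of the results should be stated plainly. They impose no smallness condition on shocks to spending needs or patience. They do restrict how fast a household's share of aggregate income can rise, and the usual calibrations with transitory unemployment violate the restriction. For those calibrations, including Ndiaye's, uniqueness is not settled here.

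Section 2 describes the economy, Section 3 presents the results, and Section 4 concludes. The longer proofs are in the Appendices.

## 2 The Model

Time is discrete. A continuum of households is represented by a probability space with filtrations $\mathcal G_t\subset\mathcal F_t$. The first contains aggregate information, possibly including sunspots, and the second a household's information. I write $E_t$ for expectations given $\mathcal F_t$, and $\bar V\equiv E[V\mid\mathcal G_\infty]$ for the cross-sectional average of $V$. Idiosyncratic events carry no additional news about the aggregate future, so that $\bar V$ is $\mathcal G_t$-measurable whenever $V$ is $\mathcal F_t$-measurable. Inequalities hold almost surely, and suprema and infima over histories are essential ones.

### 2.1 The Private Sector

Lifetime utility is
$$E_0\sum_{t\ge0}\phi_t\ln c_t,\qquad \phi_t=\theta_t\prod_{j<t}\beta_j. \tag{1}$$
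Spending needs $\theta_t$ and discount factors $\beta_t$ are arbitrary adapted processes, with values in compact subsets of $(0,\infty)$ and $(0,1)$, respectively. Define
$$\Phi_t\equiv E_t\sum_{v\ge t}\phi_v,\qquad \kappa_t\equiv\frac{\phi_t}{\Phi_t},\qquad G_t\equiv1-\kappa_t. \tag{2}$$
The ratio $\kappa_t$ is the propensity to spend of a household without income. It is bounded away from zero and one, and $\kappa>0$ denotes a constant lower bound for it. Absent preference shocks, one can take $\kappa=1-\beta$.

The aggregate endowment $y_t>0$ is exogenous and $\mathcal G_t$-measurable. A household receives the share $e_t>0$ of it, with $\bar e_t=1$, and is taxed at the rate $\tau$. Let $P_t$ be the price level, $i_t$ the nominal interest rate, and $Q_t\equiv\prod_{j<t}(1+i_j)^{-1}$. In discounted nominal terms, spending is $x_t\equiv Q_tP_tc_t$ and aggregate income is $n_t\equiv Q_tP_ty_t$. Beginning-of-period wealth, in the same units, evolves as
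$$w_{t+1}=w_t+(1-\tau)e_tn_t-x_t. \tag{3}$$
Initial wealth $w_0\ge0$ has an arbitrary distribution with a given mean $W\in(0,\infty)$. Since $\ln c_t$ and $\ln x_t$ differ by a term outside the household's control, plans are ranked by $E_0\sum_t\phi_t\ln x_t$.

### 2.2 The Public Sector

Two regimes are considered. Under *fiscal dominance*, the asset is one-period nominal debt, and the primary surplus is $\tau y_t$, with $0<\tau<1$, whatever the value of debt. The central bank sets $i_t>-1$ as any function of current and past prices and aggregate fundamentals. Households cannot borrow:
$$w_{t+1}\ge0. \tag{4}$$

Under *pure currency*, the asset is a fixed stock $W$ of money, and $\tau=i_t=0$. As in Lucas (1980), endowments are equal, $e_t=1$, and the proceeds of their sale can be spent only in the following period:
$$x_t\le w_t. \tag{5}$$
In this regime I assume $w_0>0$.

### 2.3 Equilibrium

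An equilibrium consists of positive, finite, $\mathcal G_t$-adapted prices and optimal household choices such that $\bar x_t=n_t$ at all dates. Let $N_t\equiv\sum_{v\le t}n_v$ and $X_t\equiv\sum_{v\le t}x_v$, with $N_{-1}=X_{-1}=0$. Averaging (3) gives the government's budget constraint, $\bar w_t=W-\tau N_{t-1}$, so that the asset market clears too. Once $n$ is known, $P_t=n_t/(Q_ty_t)$ and the interest-rate rule determine prices recursively.

Both regimes pose the same household problem. Call a *plan* a process $Z$, with $Z_0$ known at date zero, such that
$$Z_{t+1}=Z_t-x_t$$
for some adapted $x_t\ge0$. With $Z_0=w_0$, constraints (4) and (5) both read $Z_{t+1}\ge L_{t+1}$, for a *floor* given respectively by
$$L_{t+1}=-(1-\tau)\sum_{v\le t}e_vn_v\qquad\text{and}\qquad L_{t+1}=-N_{t-1}. \tag{6}$$
Adding the same $\mathcal F_0$-measurable quantity to $Z_0$ and to the floor leaves optimal spending unchanged.

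## 3 Global Dynamics

The analysis rests on two properties of the household problem, proved in Appendix A. The first holds for any strictly concave period utility.

**Property 1.** *If $Z_0\le Z_0'$ and $L\le L'$, the corresponding optimal plans satisfy $Z\le Z'$ at all dates and histories.*

The second uses logarithmic utility. Call a plan *frugal* if its spending satisfies the Euler inequality
$$x_t\,E_t\!\left[\frac{\phi_{t+1}}{x_{t+1}}\right]\le\phi_t\quad\text{whenever }x_t>0. \tag{7}$$
Call it *myopic* if $x_t=\kappa_tH_t$ for an adapted process with $H_0\ge0$ and $H_{t+1}\ge G_tH_t$. The simplest myopic plan is a *cake*, $D_{t+1}=G_tD_t$ with $D_0\ge0$.

**Property 2.** *Constant plans, myopic plans, and optimal plans are frugal. So are convergent nonnegative combinations of frugal plans, and the minimum of a frugal plan and a constant. The optimal plan lies below every frugal plan that starts weakly above it and respects its floor.*

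An equilibrium can therefore be bounded by adding up simple plans, without solving for the wealth distribution.

### 3.1 Fiscal Dominance

Let $T_t\equiv W/\tau-N_{t-1}$, so that the stock of debt is $\tau T_t$ and $n_t=T_t-T_{t+1}$. For a conjectured path $T$, let $w_t(T)$ be optimal wealth, and define
$$\mathcal V(T)_t\equiv\bar w_t(T)+(1-\tau)T_t. \tag{8}$$
Equilibrium requires $T=\mathcal V(T)$: households must be willing to hold the outstanding debt at every date.

With equal income shares, $w_t+(1-\tau)T_t$ is the optimal plan for the floor $(1-\tau)T_t$. By Property 1, raising the path $T$ by at most $m$ then raises $\mathcal V(T)$ by at most $(1-\tau)m$. The surplus thus prevents any revaluation from being self-fulfilling. Property 2 extends the argument to income risk.

**Result 1.** *Suppose that $e_{t+1}\le(1+\xi)e_t$ at all dates, where*
$$\xi<\bar\xi\equiv\frac{\tau\kappa}{2(1-\kappa)+\tau\kappa}. \tag{9}$$
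*Then, from every initial distribution and under every interest-rate rule, exactly one equilibrium exists. It does not depend on sunspots, and it satisfies the valuation equation*
$$\bar w_t=\tau\sum_{v\ge t}n_v \tag{10}$$
*along every aggregate history.*

The proof is in Appendix B. Equation (10) says that real debt equals the value of surpluses discounted at the realized real returns. It is derived, not imposed.

Condition (9) holds for any distribution of permanent income shares, and it places no direct limit on the size of a fall in income. It is nonetheless tight. With $\beta=0.96$, no preference shocks, and $\tau=0.3$, the bound is about $0.62$ percent a year. This admits a 3 percent annual risk of permanently losing a fifth of one's income relative to the unaffected households. The bound shrinks roughly in proportion to $\tau$.

### 3.2 Pure Currency

With $\tau=0$, the preceding argument loses its margin, since all spending returns to households as income. The cash constraint supplies another one. Aggregate spending never exceeds $W$ per period, whereas any fraction $1-k$ of the money stock generates spending of at least $\kappa(1-k)W$ per period. Appendix C shows that, if cumulative spending in one equilibrium is always at least a fraction $k<1$ of that in another, it is always at least the larger fraction $k+\kappa(1-k)$.

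**Result 2.** *From every initial distribution of money, the pure currency economy has exactly one equilibrium, and it does not depend on sunspots.*

Self-fulfilling inflations, deflations, and cycles are thus all excluded.

### 3.3 Convergence to the Steady State

Consider now a stationary environment, with no aggregate shocks, constant $y$, and $e_t=1$. Let $(\theta_t,\beta_t)$ be a function of a stationary idiosyncratic state $s_t$, which is either i.i.d. or a finite irreducible Markov chain with transition matrix $\Pi$. Households have no information on future states beyond $s_t$. Initial wealth may be arbitrarily correlated with $s_0$.

Then $G_t=G(s_t)$. Let $\Lambda<1$ be the mean of $G$ in the i.i.d. case, and the Perron root of the matrix $G(s)\Pi(s,s')$ in the Markov case. For some constant $C_0$, every cake started at a date $v$ satisfies
$$ED_t\le C_0\Lambda^{t-v}ED_v. \tag{11}$$
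Under fiscal dominance I also assume that risk is not degenerate: $G$ is not constant and, in the Markov case, $\Pi(s,s)>0$ for all $s$.

A steady state is an equilibrium with a constant real interest rate and a time-invariant joint distribution of $s_t$ and real wealth $\hat w_t\equiv w_t/n_t$.

**Result 3.** *Each regime has a unique steady state, and the equilibrium converges to it from every initial distribution. Specifically, $E|\hat w_t-\hat w_t^*|\to0$, where $\hat w^*$ is the steady-state process driven by the same shocks. Under fiscal dominance, the gross real interest rate converges to its steady-state value, which lies in $(1,1/\Lambda)$. Under pure currency, the price level converges to its steady-state value.*

Appendix D constructs the steady states, and Appendix E proves convergence. The difficulty is that prices move with the distribution, so that ergodic theorems for given prices do not apply. The proof shows instead that the economy comes arbitrarily close to the steady state along a sequence of dates, and that it cannot move far away once it is close.

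### 3.4 Sticky Prices

Logarithmic utility was used to separate nominal spending from prices. It is not needed when the real interest rate is pegged and output is determined by demand, as in the intertemporal Keynesian cross of Auclert, Rognlie and Straub (2024).

Let debt be real, and let $q_t>0$ be the exogenous, $\mathcal G_t$-measurable real discount factor. Utility is $E_0\sum_tu_t(c_t)$, with $u_t$ increasing, strictly concave, and possibly random. Its positive part is summable along feasible plans, and it is finite at the optimum. End-of-period assets must be at least $-\underline a_t$, an exogenous limit. After-tax income is
$$z_t+\eta(1-\tau)y_t,\qquad 0<\tau<1. \tag{12}$$
Here $z_t$ is an arbitrary exogenous process of income shocks and transfers, and $\eta\ge0$ is a permanent exposure to output, with $\bar\eta=1$. Output is $y_t=\bar c_t+h_t\ge0$, where $h_t$ denotes exogenous government purchases. Define
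$$A_t\equiv w_0+\sum_{v\le t}q_vz_v+q_t\underline a_t,$$
and assume that $\bar A_t+\sum_{v\le t}q_vh_v$ is uniformly bounded above.

**Result 4.** *This economy has at most one equilibrium path of output and consumption, sunspot equilibria included.*

To see this, set $x_t=q_tc_t$ and $n_t=q_ty_t$. The borrowing constraint is $X_t\le A_t+\eta(1-\tau)N_t$, and market clearing is $N_t=\bar X_t+\sum_{v\le t}q_vh_v$. Together they bound $\tau N_t$ uniformly. For two equilibria, $m\equiv\sup(N_t-N_t')^+$ is therefore finite, the supremum being taken over dates and aggregate histories.

Lower both the initial value and the floor of the second household problem by $\eta(1-\tau)m$. Property 1 then gives $X_t\le X_t'+\eta(1-\tau)m$. Averaging yields $m\le(1-\tau)m$, so that $m=0$. By symmetry $N=N'$, and consumption coincides by strict concavity.

## 4 Discussion and Conclusion

The results have three implications. First, the nominal anchor studied by Piergallini (2026) does not depend on a representative agent. Under the conditions of Result 1, surpluses that ignore the value of debt determine the price level, whatever the wealth distribution and the interest-rate rule. Under pure currency, the cash constraint performs the same task.

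Second, the results support the usual way of computing transitions, which presumes a unique path ending at the steady state. Results 1–3 prove this presumption for the economies considered, and iteration on (8) converges geometrically to the equilibrium under fiscal dominance.

Third, what the argument restricts is the way in which aggregate income is distributed over time. Result 4 allows additive income risk of any size, because each household's exposure to output is constant. The feedback from output to the tax base, emphasized by Angeletos, Lian and Wolf (2024), then rules out self-fulfilling fluctuations. This complements Acharya and Benhabib (2026), who obtain such fluctuations when risk is countercyclical.

Three questions remain. Result 1 does not cover income shares that rise faster than (9) allows, Result 3 does not cover risky income shares, and under flexible prices all the results require logarithmic utility. I do not claim that these restrictions are necessary.

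## Appendix A. The Household Problem

Write $J$ for expected utility given $\mathcal F_0$. Every floor used under logarithmic utility is nonincreasing and satisfies $L_1<Z_0$ and $L_{t+1}\ge-K^{t+1}$, for some $\mathcal F_0$-measurable $K\ge1$. The positive part of utility is then summable along every feasible plan.

*Existence.* Restrict attention to an $\mathcal F_0$-event on which $K$, $|Z_0|$, and $1/(Z_0-L_1)$ are bounded. Countably many such events cover the space. Spending $Z_0-L_1$ as a cake is feasible and gives finite utility. Feasible spending processes form a bounded, closed, convex subset of an $L^2$ space with geometrically declining weights on dates. Expected utility is concave and, by Fatou's lemma, upper semicontinuous, so that it attains its maximum. The optimum is unique, and its continuation from any date is optimal.

*Proof of Property 1.* The plan $Z\wedge Z'$ is feasible for the first problem, and $Z\vee Z'$ for the second. At each date their spending levels lie between $x_t$ and $x_t'$ and add up to $x_t+x_t'$. By concavity,
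$$J(Z\wedge Z')+J(Z\vee Z')\ge J(Z)+J(Z').$$
Since $J(Z\vee Z')\le J(Z')$, the plan $Z\wedge Z'$ is optimal for the first problem. By strict concavity it equals $Z$.

*Frugal plans.* Constant plans satisfy (7) trivially. For a myopic plan, $\phi_{t+1}/x_{t+1}\le\Phi_{t+1}/(G_tH_t)$ and $E_t\Phi_{t+1}=G_t\Phi_t$, which gives (7). For an optimal plan, postponing a fraction $\epsilon$ of $x_t$ by one period, on any $\mathcal F_t$-event, is feasible. Dividing the change in utility by $\epsilon$ and letting $\epsilon\downarrow0$ gives (7), by monotone convergence.

Next, let $x=\sum_jx^j$, with each $x^j$ frugal, and set $\omega_j=x_t^j/x_t$. Jensen's inequality gives
$$\frac{x_t}{x_{t+1}}\le\sum_{j:\,\omega_j>0}\omega_j\frac{x_t^j}{x_{t+1}^j},$$
so that $x$ is frugal. Finally, let $S$ be frugal and $c$ a constant. If $S_{t+1}\ge c$, the plan $S\wedge c$ spends nothing at $t$. Otherwise it spends no more than $S$ at $t$ and the same as $S$ at $t+1$. In both cases (7) holds.

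*The least frugal plan.* Let $S$ be frugal, with $S_0\ge Z_0$ and $S\ge L$. By adding a cake of size $\delta$ and letting $\delta\downarrow0$ at the end, one may assume that its spending $x^S_t$ is bounded below by a positive geometric sequence. Then $J(S)$ is finite and $\lambda_t\equiv\phi_t/x_t^S$ is a supermartingale.

Take any plan $Z'\ge S$ with $Z_0'=S_0$, and let $f_t=Z_t'-S_t\ge0$. Concavity and summation by parts give
$$\sum_{t\le v}\phi_t(\ln x_t'-\ln x_t^S)\le\sum_{t\le v}\lambda_t(f_t-f_{t+1})=\sum_{t=1}^v(\lambda_t-\lambda_{t-1})f_t-\lambda_vf_{v+1}.$$
Since $f_t$ is known at $t-1$, the right-hand side has nonpositive expectation. Hence $S$ is optimal when the floor is $S$ itself, and Property 1 yields $Z\le S$. This completes the proof of Property 2.

*Bounds on spending.* From any date on, the myopic plan that spends the fraction $\kappa_t$ of its distance from $L_{t+1}$ respects the floor. Property 2 therefore implies
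$$x_t\ge\kappa_t(Z_t-L_{t+1}). \tag{A1}$$
If the optimal plan is nonnegative, (7) gives $\phi_tZ_t/x_t\ge\phi_t+E_t[\phi_{t+1}Z_{t+1}/x_{t+1}]$. Iterating yields $\phi_tZ_t/x_t\ge\Phi_t$, that is,
$$Z_{t+1}\ge G_tZ_t. \tag{A2}$$

*Sunspots.* Suppose that signals independent of fundamentals are added to the information. Replacing a plan by its expectation given fundamentals preserves feasibility and does not lower utility. An equilibrium without sunspots thus remains an equilibrium. Since the uniqueness proofs hold for any information structure, it is the only one.

## Appendix B. Fiscal Dominance

One may take $\xi>0$. Define $g$ and $g_0$ by
$$1+\xi=\frac2{1+g},\qquad g_0\equiv\frac{1-\kappa}{1-\kappa+\tau\kappa}.$$
Condition (9) is equivalent to $g>g_0$, so that $1-\kappa<g_0<g<1$. Let $\|T\|\equiv\sup|T_t|/g^t$, over dates and aggregate histories. Let $\mathcal T$ be the set of nonnegative, nonincreasing paths of finite norm such that $T_{t+1}$ is $\mathcal G_t$-measurable, $T_0=W/\tau$, and $T_0-T_1\ge\kappa W$. This set is nonempty and complete.

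*Step 1: equilibria are the fixed points of $\mathcal V$ in $\mathcal T$.* By (A1), $\bar x_0\ge\kappa W$ and
$$\bar w_{t+1}\le(1-\kappa)\,[\bar w_t+(1-\tau)n_t]. \tag{B1}$$
In any equilibrium $\bar w_t=\tau T_t\ge0$, and (B1) becomes $T_{t+1}\le g_0T_t$. Hence $T\in\mathcal T$. Moreover $T_t\to0$, which is (10).

Conversely, for $T\in\mathcal T$, one has $\mathcal V(T)_0=W/\tau$ and $\mathcal V(T)_t-\mathcal V(T)_{t+1}=\bar x_t>0$. By (B1) and $g>1-\kappa$, the path $\mathcal V(T)$ has finite norm. Thus $\mathcal V$ maps $\mathcal T$ into itself, and its fixed points are equilibria.

*Step 2: an auxiliary household.* Take $T,T'\in\mathcal T$, and set $\Delta=\|T-T'\|$ and
$$\zeta_t\equiv\Delta g^t-(T_t-T_t')\in[0,2\Delta g^t].$$
With $e_{-1}\equiv e_0$, define
$$\iota_t\equiv(1-\tau)\left[(1-g)e_t\Delta g^t-(e_t-e_{t-1})\zeta_t\right].$$
The bound on income growth says that $e_t-e_{t-1}\le(1-g)e_t/2$, so that $\iota_t\ge0$. Since $\zeta_t$ is an aggregate variable, $\bar\iota_t=(1-\tau)(1-g)\Delta g^t$.

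Let $U_0=0$, $\tilde x_t=\kappa_t(U_t+\iota_t)$, and $U_{t+1}=G_t(U_t+\iota_t)$. The spending $\tilde x$ is myopic. The process $\tilde w_t\equiv U_t+(1-\tau)e_{t-1}\zeta_t$ is nonnegative, and substitution gives
$$\tilde w_{t+1}=\tilde w_t+(1-\tau)e_t(n_t-n_t')-\tilde x_t.$$

*Step 3: $\mathcal V$ is a contraction.* Let $x'$ be optimal at $T'$. The spending $x'+\tilde x$ is frugal. Starting from $w_0+\tilde w_0$ and with income determined by $T$, it leaves the wealth $w(T')+\tilde w\ge0$. Property 2 therefore gives $w(T)\le w(T')+\tilde w$, and hence
$$\mathcal V(T)_t-\mathcal V(T')_t\le\bar U_t+(1-\tau)\Delta g^t.$$
From $\bar U_{t+1}\le(1-\kappa)(\bar U_t+\bar\iota_t)$,
$$\bar U_t\le(1-\tau)(1-g)\Delta g^t\,\frac{1-\kappa}{g-1+\kappa}.$$
Exchanging the roles of $T$ and $T'$, one obtains
$$\|\mathcal V(T)-\mathcal V(T')\|\le\frac{(1-\tau)\kappa g}{g-1+\kappa}\,\|T-T'\|.$$
The coefficient is less than one exactly when $g>g_0$. Banach's theorem completes the proof of Result 1.

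## Appendix C. Pure Currency

In this regime $Z_t=w_t-N_{t-1}$. In equilibrium $\bar Z_t=W-N_{t-1}$, and the floor is $L_{t+1}=\bar Z_t-W$.

*Existence.* The nondecreasing adapted aggregate paths with $0\le N_t\le W(t+1)$ form a complete lattice. The map $N\mapsto\bar X$ sends this lattice into itself, because $X_t\le w_0+N_{t-1}$, and it is increasing by Property 1. An increasing self-map of a complete lattice has a fixed point (Tarski, 1955). At a fixed point $n_t=\bar x_t>0$.

*Comparison.* Call an integrable frugal plan $S$ a *barrier* if
$$S_{t+1}\ge\bar S_t-W\quad\text{for all }t\ge0. \tag{C1}$$
I show that an equilibrium plan $Z$ lies below every barrier with $S_0\ge Z_0$. Since every equilibrium plan is a barrier, Result 2 follows.

Let $N^S_{t-1}\equiv W-\bar S_t$. Then $N_{-1}^S\le0$ and $S_{t+1}\ge-N_{t-1}^S$. Averaging (C1) gives $N_t^S\le W(t+1)$. Let $k$ be the largest number in $[0,1]$ such that $N_t\ge kN_t^S$ for all $t\ge-1$ and all aggregate histories, and suppose that $k<1$. Define the nonnegative, nondecreasing constants
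$$d_t\equiv\inf_{v\ge t}\,(N_v-kN_v^S),\qquad t\ge-1,$$
where the infimum also ranges over aggregate histories.

Let $\tilde S$ be the myopic plan with $\tilde S_0=(1-k)w_0$ and $H_t=\tilde S_t+d_{t-1}$, and let $\tilde X$ be its cumulative spending. Then $\tilde S_{t+1}\ge-d_{t-1}$. The frugal plan $kS+\tilde S$ starts above $Z_0$ and respects the floor $-N_{t-1}$, so that $Z\le kS+\tilde S$. Averaging gives
$$N_t-kN_t^S\ge E[\tilde X_t\mid\mathcal G_\infty].$$
Since $\tilde X_t\ge(1-\kappa)\tilde X_{t-1}+\kappa[(1-k)w_0+d_{t-1}]$, the right-hand side is at least $b_t$, where $b_{-1}=0$ and
$$b_t=(1-\kappa)b_{t-1}+\kappa\,[(1-k)W+d_{t-1}]. \tag{C2}$$
The sequence $b_t$ is nondecreasing because $d_t$ is. It follows that $d_t\ge b_t$, and (C2) then gives $b_t\ge b_{t-1}+\kappa(1-k)W$. Hence
$$N_t-kN_t^S\ge\kappa(1-k)W(t+1)\ge\kappa(1-k)N_t^S,$$
contradicting the maximality of $k$. Therefore $k=1$, the plan $S$ respects the equilibrium floor, and $Z\le S$ by Property 2.

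## Appendix D. Steady States

Extend $s_t$ to negative dates by drawing its past from the conditional law given $s_0$, and add this past to date-zero information. This reveals nothing about future shocks and changes no optimal plan. Averages are now ordinary expectations.

*Pure currency.* Let income be one per period, so that $L_{t+1}=-t$ and $w_t=Z_t+t$ for all integers $t$. Let $Z^\ell$ be the optimal plan that starts at date $-\ell$ with one unit of money. Money holdings never fall below one, so that $Z^\ell$ increases with $\ell$ by Property 1. By (A1), $w_{t+1}\le G_tw_t+1$, and (11) bounds mean holdings uniformly. The limit $Z^\infty$ is therefore integrable, and its money holdings are jointly stationary with $s_t$.

The limit is optimal from every date $v$. Indeed, by Property 1, the optimal plan from $Z_v^\infty$ lies between $Z^\ell$ and $Z^\ell+(Z_v^\infty-Z_v^\ell)$ for all $\ell\ge-v$. Multiply $Z^\infty$ by the constant $n^*$ that makes mean holdings equal to $W$. By stationarity, mean spending is $n^*$. This gives a steady state $Z^*$, with $EZ_t^*=W-n^*t$ and $Z_{t+1}^*\ge-n^*t$.

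*Fiscal dominance.* From now on, write plans in this regime as $Z_t=w_t+(1-\tau)T_t$. In equilibrium $EZ_t=T_t$, and the floor is $(1-\tau)T_t$.

For $\gamma\in(\Lambda,1)$, consider the floor $\gamma^t$ and the optimal plans that start on it at date $-\ell$. They increase with $\ell$, and by (A1)
$$Z_{t+1}-\gamma^{t+1}\le G_t\left[Z_t-\gamma^t+(1-\gamma)\gamma^t\right].$$
As above, they converge to an optimal plan $Z^\gamma$ such that $Z_t^\gamma/\gamma^t$ is jointly stationary with $s_t$. Its mean $\Psi(\gamma)$ satisfies
$$1\le\Psi(\gamma)\le1+C_0(1-\gamma)\sum_{j\ge1}(\Lambda/\gamma)^j,$$
so that $\Psi(\gamma)\to1$ as $\gamma\uparrow1$.

The function $\Psi$ is continuous. If $\gamma=\gamma_1^{1-a}\gamma_2^a$ with $a\in[0,1]$, then $\gamma^t\le(1-a)\gamma_1^t+a\gamma_2^t$ for all integers $t$. Property 2, applied to each approximating plan, gives $Z^\gamma\le(1-a)Z^{\gamma_1}+aZ^{\gamma_2}$. Thus $\Psi$ is finite and convex in $\ln\gamma$.

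Next, $\Psi(\gamma)\to\infty$ as $\gamma\downarrow\Lambda$. By (A2), $Z_0^\gamma\ge\sup_j\prod_{i=1}^j(G_{-i}/\gamma)$. By monotone convergence, it suffices to show that this supremum has infinite mean at $\gamma=\Lambda$.

In the i.i.d. case let $\nu\equiv1$. In the Markov case let $\tilde\Pi$ be the transition matrix of the reversed chain, and let $\nu$ be the positive eigenvector of $\tilde\Pi(s,s')G(s')$, whose Perron root is $\Lambda$. Then
$$M_j\equiv\nu(s_{-j})\prod_{i=1}^j(G_{-i}/\Lambda)$$
is a positive martingale. Almost surely, $M_{j+1}/M_j$ does not tend to one. In the i.i.d. case this is because $G$ is not constant. In the Markov case it is because a state with $G(s)\ne\Lambda$ follows itself infinitely often. Hence $M_j\to0$, the martingale is not uniformly integrable, and $E\sup_jM_j=\infty$.

There is therefore a $\gamma\in(\Lambda,1)$ with $(1-\tau)\Psi(\gamma)=1$. Fix it, and set $Z^*=(1-\tau)Z^\gamma$. Then $EZ_t^*=\gamma^t$ and the floor is $(1-\tau)\gamma^t$, so that every positive multiple of $Z^*$ is a steady state. The gross real interest rate is $n_t/n_{t+1}=1/\gamma$.

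## Appendix E. Convergence

Let $Z$ be the equilibrium plan, and write $T_t=EZ_t$ and $T_t^*=EZ_t^*$ in both regimes. The continuation of an equilibrium is itself an equilibrium, after a translation in the currency case. The estimates below may therefore be applied from any date, with the same constants.

*Step 1: stability under fiscal dominance.* Let $S$ be an integrable frugal plan with $S_0\ge Z_0$ and $S_t\ge(1-\tau)ES_t$ for all $t$. Then $Z\le S$. Indeed, $ES_t\ge0$, so that $m\equiv\sup_t(T_t-ES_t)^+$ is finite. The plan $S+(1-\tau)m$ respects the floor of $Z$ and hence lies above $Z$. Taking means gives $m\le(1-\tau)m$, so that $m=0$.

Now let $Z$ and $Z'$ be any two equilibria, possibly with different $W$. Let $D$ be the cake with $D_0=(Z_0-Z_0')^+$, and put $\epsilon=ED_0$. The frugal plans $Y^j\equiv Z^*\wedge(1-\tau)\gamma^j$ are nonnegative and satisfy
$$Y_t^j-(1-\tau)EY_t^j\ge(1-\tau)\left[\min\{\gamma^t,\gamma^j\}-\min\{\gamma^t,(1-\tau)\gamma^j\}\right]\ge0.$$
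For $j=t$, the middle expression equals $(1-\tau)\tau\gamma^t$. Set
$$S=Z'+D+\frac{C_0\epsilon}{\tau}\sum_{j\ge0}(\Lambda/\gamma)^jY^j.$$
At date $t$, the term $j=t$ provides a margin of $(1-\tau)C_0\epsilon\Lambda^t$, which is at least $(1-\tau)ED_t$ by (11). Hence $S_t\ge(1-\tau)ES_t$, and $Z\le S$. Since $EY_t^j\le\gamma^t$ and $\Lambda<\gamma$, there is a constant $C$ such that
$$T_t-T_t'\le C\gamma^t\,E(Z_0-Z_0')^+. \tag{E1}$$

Define $\rho_t\equiv T_t/\gamma^t$. Taking $Z'=Z^*$ shows that $\rho_t$ is bounded above. Applying (E1) to the pair $(kZ^*,Z)$ gives $\rho_t\ge k-CE(kZ_0^*-Z_0)^+$. Since $Z_0\ge(1-\tau)T_0>0$, the last term is $o(k)$ as $k\downarrow0$. Thus $\rho_t$ is also bounded away from zero.

*Step 2: stability under pure currency.* Define $\rho_t\equiv T_t-T_t^*$. For a constant $c\ge0$, let $(U,V)$ be either $(Z,Z^*+c)$ or $(Z^*,Z+c)$, and put $\epsilon=E(U_0-V_0)^+$. I show that, for constants $\epsilon_0>0$ and $C$ independent of $Z$ and $c$,
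$$\epsilon\le\epsilon_0\quad\Longrightarrow\quad EU_t-EV_t\le C\epsilon\ \text{ for all }t. \tag{E2}$$

The frugal plans $Y^j\equiv(Z^*+n^*j)\wedge0$ start at zero and satisfy
$$Y^j_{t+1}\ge-n^*(t-j)^+,\qquad EY_t^j\le\min\{T_t^*+n^*j,\,0\}.$$
Thus $Y_{t+1}^j-EY_t^j+W$ is nonnegative, and it is at least $W$ when $j=t$.

Choose $B$ so large that $\chi\equiv E(Z_0^*-B)^+\le(1-\Lambda)W/(2C_0)$. Set
$$a=\frac{2C_0\epsilon}{(1-\Lambda)W},\qquad a_j=a(1-\Lambda)\Lambda^j,$$
and choose $\epsilon_0$ so that $a\le1/2$. Let $B'=B+c$ for the first pair and $B'=B$ for the second. Let $D$ be the cake with $D_0=[U_0-(1-a)V_0-aB']^+$. In both cases
$$D_0\le(U_0-V_0)^++a(Z_0^*-B)^+,$$
so that $ED_0\le\epsilon+a\chi$. The frugal plan
$$S=(1-a)V+\sum_{j\ge0}a_jY^j+aB'+D$$
starts above $U_0$. Since $V$ satisfies (C1),
$$S_{t+1}-ES_t+W\ge a_tW-C_0\Lambda^t(\epsilon+a\chi)\ge0.$$
Hence $S$ is a barrier, and $U\le S$ by Appendix C. Taking means gives
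$$EU_t\le(1-a)EV_t+aT_t^*+aB'+\frac{an^*\Lambda}{1-\Lambda}+C_0(\epsilon+a\chi).$$
For the first pair, $T_t^*+B'=EV_t+B$. For the second, $T_t^*=EU_t$. In both cases (E2) follows, because $a$ is proportional to $\epsilon$ and at most $1/2$.

For $c$ large, both pairs have $\epsilon\le\epsilon_0$. Hence $\rho_t$ is bounded.

*Step 3: convergence.* Under fiscal dominance let $Z^*[r]\equiv rZ^*$ and $\sigma_t\equiv\gamma^t$. Under pure currency let $Z^*[r]\equiv Z^*+r$ and $\sigma_t\equiv1$. In both regimes $T_t=EZ^*[\rho_t]_t$. Put
$$\epsilon_t\equiv E\left|Z_t-Z^*[\rho_t]_t\right|/\sigma_t.$$
Applied from date $t$ in both directions, (E1), or (E2) with $c=0$, gives
$$|\rho_v-\rho_t|\le C\epsilon_t\quad\text{for all }v\ge t, \tag{E3}$$
whenever $\epsilon_t$ is small enough.

Let $\rho\equiv\limsup_t\rho_t$, and fix $\delta>0$. From some date on, the floor of $Z$ lies below that of $Z^*[\rho+\delta]$. By Property 2, from that date on $Z\le Z^*[\rho+\delta]+D$, where the cake $D$ covers the initial gap. By (11), $ED_t/\sigma_t\to0$. Since $\delta$ is arbitrary,
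$$\psi_t\equiv E\left(Z_t-Z^*[\rho]_t\right)^+/\sigma_t\longrightarrow0.$$
The mean of $Z_t-Z^*[\rho]_t$ is $\sigma_t(\rho_t-\rho)$, so that
$$\epsilon_t\le2\psi_t+2|\rho_t-\rho|. \tag{E4}$$
Along a sequence of dates at which $\rho_t\to\rho$, (E4) gives $\epsilon_t\to0$. Then (E3) shows that the whole sequence $\rho_t$ converges to $\rho$. By (E4) again, $\epsilon_t\to0$.

*Step 4: real variables.* Under pure currency, $n_t-n^*=\rho_t-\rho_{t+1}\to0$ and $E|w_t-w_t^*|=\epsilon_t\to0$. Under fiscal dominance, $\rho>0$ and $n_t/\gamma^t=\rho_t-\gamma\rho_{t+1}\to\rho(1-\gamma)$. Hence $n_t/n_{t+1}\to1/\gamma$, and
$$\hat w_t=\frac{Z_t/\gamma^t-(1-\tau)\rho_t}{\rho_t-\gamma\rho_{t+1}}$$
differs from $\hat w_t^*=[Z_t^*/\gamma^t-(1-\tau)]/(1-\gamma)$ by a term that vanishes in mean.

Any other steady state would converge to this one while keeping its distribution and interest rate constant, so it must coincide with it. This proves Result 3.
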